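\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of $C^{1,\alpha}$ regularity for fractional $p$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the interior $C^{1,\alpha}$ estimate of Giovagnoli, Jesus and Silvestre for the equation $(-\Delta_p)^s u=0$ with $2\le p<2/(1-s)$. It consists of two doubling-of-variables arguments for viscosity solutions, and it includes a proof of the Lipschitz estimate.
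\end{abstract}

\maketitle

\section{Introduction}

Solutions of the $p$-Laplace equation have H\"older continuous gradients. This fact goes back to Uraltseva \cite{Ur} and Uhlenbeck \cite{Uh}, and it has been reproved many times, for instance in \cite{Ev,DB}. If one minimizes the Gagliardo $W^{s,p}$ seminorm in place of the $W^{1,p}$ seminorm, the Euler--Lagrange equation becomes
\begin{equation}\label{eq:main}
(-\Delta_p)^s u(x):=\mathrm{P.V.}\int_{\R^d}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{d+sp}}\dd y=0 .
\end{equation}
The H\"older continuity of the gradient for \eqref{eq:main} was an open problem until 2025, when Giovagnoli, Jesus and Silvestre \cite{GJS} obtained the following result. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{t:main}
Let $s\in(0,1)$ and $2\le p<2/(1-s)$. There are constants $\alpha>0$ and $C$, depending only on $d$, $s$ and $p$, such that every solution $u\in L^{p-1}_{sp}(\R^d)$ of \eqref{eq:main} in $B_2$ belongs to $C^{1,\alpha}(B_1)$ and satisfies
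\[
\|u\|_{C^{1,\alpha}(B_1)}\le C\left(\|u\|_{L^\infty(B_2)}+\Tail_{p-1,sp}(u;2)\right).
\]
\end{theorem}

Here $L^{p-1}_{sp}(\R^d)$ is the space of functions for which $|u(y)|^{p-1}(1+|y|)^{-d-sp}$ is integrable, and
\[
\Tail_{p-1,sp}(u;R):=\left(\int_{\R^d\setminus B_R}\frac{|u(y)|^{p-1}}{|y|^{d+sp}}\dd y\right)^{\frac1{p-1}} .
\]
The solution may be understood in the weak or in the viscosity sense. For viscosity solutions, our proof uses nothing beyond their definition and calculus. To cover weak solutions, we quote the standard fact that they are viscosity solutions (Theorem \ref{t:weak}).

\subsection{Previous results}

Di Castro, Kuusi and Palatucci \cite{DKP} proved that solutions of \eqref{eq:main} are H\"older continuous. Explicit exponents for $p\ge2$ were found in \cite{BLS,BDLMS}. Biswas and Topp \cite{BT} brought the Ishii--Lions method \cite{IL,BCI} to this equation and proved Lipschitz estimates, which Biswas and Sen \cite{BS} extended to the whole range $p<2/(1-s)$.

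The proof of Theorem \ref{t:main} in \cite{GJS} starts from that Lipschitz estimate. A De Giorgi iteration for the degenerate linearized equation reduces $|\nabla u|$ until $\nabla u$ is close in measure to a nonzero vector. An Ishii--Lions argument makes this closeness uniform. The linear theory of \cite{KS,IS,CS} then gives the H\"older estimate. To justify the computations, the equation is regularized and a separate regularity theory is developed for the regularized problem. The parabolic version \cite{GJS2} follows the same plan. Zhang \cite{Zh} treated bounded solutions with $p<2$ and $sp>p-1$, using energy estimates, compactness and a Liouville theorem.

In the proof below we never differentiate or regularize the equation. We need no energy estimates, no De Giorgi iteration, no blow-up argument and no linear regularity theory.

\subsection{Strategy of the proof}

Suppose that $\nabla u$ takes its values in the closed ball of center $q$ and radius $\eps$. We show that, in a smaller domain, it takes its values in a ball whose radius is smaller by a fixed factor. We only use balls that are centered at the origin or stay well away from it.

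The \textbf{first stage} shows that if $u-q\cdot x$ has small oscillation, then it has a small Lipschitz constant. For $q=0$ this is the estimate of \cite{BT,BS}, and for $|q|=1$ it is the statement proved in \cite[Section 6]{GJS}. We also use the Ishii--Lions method, with two changes. We localize by multiplying the modulus of continuity by a weight, which removes the need for any previous regularity. We also extract the positive term from one small ball of jumps, rather than from a cone of directions.

The \textbf{second stage} contains the main idea. We try to lower the Lipschitz constant of $u-q\cdot x$ slightly near the origin. If this fails, a doubled function has a positive maximum at some pair $(\bx,\by)$. The usual step is to compare the jump $z$ at $\bx$ with the same jump at $\by$. The localization then leaves an error of order $|z|$, which is not integrable when $p\le 1/(1-s)$. Instead, we compare the jump $z$ at $\bx$ with the jump $Rz$ at $\by$, where $R$ is a rotation composed with a dilation, chosen to match the gradients of the test function at the two points. The equation is invariant under $R$, and the error becomes of order $|z|^2$. We deduce that $u-q\cdot x$ has almost maximal slope along a segment of fixed length through $\bx$ and $\by$.

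The \textbf{third stage} is the iteration. When such a segment exists and $q\neq0$, we move the center $q$ slightly in its direction and apply the second stage to the new center. When it exists and $q=0$, the function $u$ is close to an affine function, and the first stage takes us to a ball away from the origin.

Several ingredients have precedents. The alternative between reducing the gradient and being close to a plane is classical \cite{Ev,DB} and is the basis of \cite{GJS}. The stopping argument in Lemma \ref{l:line} is a discrete relative of the one along rays in \cite[Section 4]{GJS}. For $p<2$, it is shown in \cite[Section 2]{Zh} that an entire solution attaining its Lipschitz constant at two points is affine, which is a qualitative counterpart of our second stage. Couplings of jumps other than translations appear in \cite{GMS,ALPR,Xi}. Trapping a Lipschitz function between two cones is a device from \cite{CE}. We have not seen a similarity used to cancel the localization error before.

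As in \cite{GJS}, the argument is nonlocal, and we claim no uniformity of the constants as $s\to1$.

\section{Preliminaries}

We call a constant \emph{universal} if it depends only on $d$, $s$ and $p$. The letters $c$ and $C$ denote positive universal constants. We write
\[
\sigma:=2-p(1-s)\in(0,2),\qquad J(t):=|t|^{p-2}t,\qquad \dd\nu(z):=|z|^{-d-sp}\dd z ,
\]
so that $|z|^{p-2}\dd\nu(z)=|z|^{-d-\sigma}\dd z$ and $\sigma\le sp$. Since $p\ge2$, for real numbers $X\ge Y$ we have
\begin{equation}\label{eq:J}
c\,(|X|+|Y|)^{p-2}(X-Y)\le J(X)-J(Y)\le (p-1)\max\{|X|,|Y|\}^{p-2}(X-Y).
\end{equation}
The part of the operator that comes from jumps of length at least $t>0$ is
\[
T_tu(x):=\int_{|z|\ge t}J(u(x)-u(x+z))\dd\nu(z).
\]

\subsection{Viscosity and weak solutions}

\begin{definition}
A function $u\in L^{p-1}_{sp}(\R^d)\cap C(\Omega)$ is a viscosity solution of \eqref{eq:main} in the open set $\Omega$ if the following holds. Whenever $\overline{B_t(x)}\subset\Omega$ and $\varphi\in C^2(\overline{B_t(x)})$ touches $u$ from above at $x$ in $B_t(x)$, we have
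\[
\mathrm{P.V.}\int_{B_t}J(\varphi(x)-\varphi(x+z))\dd\nu(z)+T_tu(x)\le0 ,
\]
and the opposite inequality holds whenever $\varphi$ touches $u$ from below.
\end{definition}

A weak solution in $\Omega$ is a function $u\in W^{s,p}_{loc}(\Omega)\cap L^{p-1}_{sp}(\R^d)$ such that
\[
\iint_{\R^d\times\R^d}\frac{J(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{d+sp}}\dd x\dd y=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\]
The next theorem is the only result that we quote. The continuity is from \cite{DKP} (see \cite{KKP} for this class of functions), and the viscosity property is \cite[Theorem 1.2]{KKL}.

\begin{theorem}\label{t:weak}
Every weak solution of \eqref{eq:main} in $\Omega$ has a representative that is continuous in $\Omega$. This representative is a viscosity solution in $\Omega$.
\end{theorem}

From now on, \emph{solution} means viscosity solution. The equation is used only through the following lemma.

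\begin{lemma}\label{l:contact}
Let $u$ be a solution in $\Omega$ and $\overline{B_t(x)}\subset\Omega$. If $\varphi\in C^2(\overline{B_t(x)})$ touches $u$ from above at $x$ in $B_t(x)$, then
\[
T_tu(x)\le C\,\|\nabla\varphi\|_{L^\infty(B_t(x))}^{p-2}\|D^2\varphi\|_{L^\infty(B_t(x))}\,t^{2-\sigma}.
\]
If $\varphi$ touches $u$ from below, the same bound holds for $-T_tu(x)$.
\end{lemma}

\begin{proof}
The function $J(-\nabla\varphi(x)\cdot z)$ is odd in $z$, so its principal value integral over $B_t$ vanishes. By \eqref{eq:J}, it differs from $J(\varphi(x)-\varphi(x+z))$ by at most $C\|\nabla\varphi\|_\infty^{p-2}\|D^2\varphi\|_\infty|z|^p$. Finally, $\int_{B_t}|z|^p\dd\nu=Ct^{2-\sigma}$.
\end{proof}

\subsection{Tail functions}

The following bound is one-sided, and for that reason it requires no modulus of continuity for $u$.

\begin{lemma}\label{l:tail}
Assume that $|u|\le1$ in $B_3$ and $\Tail_{p-1,sp}(u;3)\le1$. Then, for a universal constant $\Lambda$,
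\begin{equation}\label{eq:tail}
T_tu(y)-T_tu(x)\le\Lambda\, t^{-sp-1}\big(|x-y|+(u(y)-u(x))_+\big)\qquad\text{for }x,y\in B_1,\ t\in(0,1].
\end{equation}
\end{lemma}

\begin{proof}
Let $K_t(z)=|z|^{-d-sp}$ for $|z|\ge t$, and $K_t(z)=0$ otherwise. The left-hand side equals
\[
\int\big[J(u(y)-u(\zeta))-J(u(x)-u(\zeta))\big]K_t(\zeta-y)\dd\zeta+\int J(u(x)-u(\zeta))\big[K_t(\zeta-y)-K_t(\zeta-x)\big]\dd\zeta .
\]
The first bracket is at most $C(1+|u(\zeta)|)^{p-1}(u(y)-u(x))_+$, so the first integral is at most $Ct^{-sp}(u(y)-u(x))_+$. The total variation of $K_t$ is $Ct^{-sp-1}$, so the $L^1$ norm of the second bracket is at most $Ct^{-sp-1}|x-y|$. This controls the second integral over $B_3$. Outside $B_3$, that bracket is bounded by $C|x-y||\zeta|^{-d-sp}$, and we use the assumption on the tail.
\end{proof}

\subsection{Scaling}

Translations, dilations and constant multiples of solutions are solutions. For $\rho>0$ we set $u_\rho(x):=\rho^{-1}u(\rho x)$. A change of variables gives
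\begin{equation}\label{eq:scaling}
T_1u_\rho(x)=\rho^{\sigma-1}\,T_\rho u(\rho x).
\end{equation}
We fix the constants $C_1:=2(p-1)|S^{d-1}|/\sigma$, $C_0:=2^{p+1}C_1$ and $\rho_0:=2^{-(p+1)/\sigma}$.

\begin{definition}
For $q\in\R^d$ and $\eps>0$, let $\cS(q,\eps)$ be the set of solutions $u$ in $B_2$ such that
\[
[u-q\cdot x]_{\Lip(B_2)}\le\eps\qquad\text{and}\qquad[T_1u]_{\Lip(B_1)}\le C_0(|q|+\eps)^{p-2}\eps .
\]
The pair $(q,\eps)$ is \emph{admissible} if $q=0$ or $|q|\ge4\eps$.
\end{definition}

For any $M>0$, we have $u\in\cS(q,\eps)$ if and only if $u/M\in\cS(q/M,\eps/M)$. The next lemma says that the condition on $T_1u$ is recovered automatically when we zoom in.

\begin{lemma}\label{l:scaling}
Let $u\in\cS(q,\eps)$.
\begin{enumerate}
\item[(a)] For $t\in(0,1]$, we have $[T_tu]_{\Lip(B_1)}\le(C_0+C_1t^{-\sigma})(|q|+\eps)^{p-2}\eps$.
\item[(b)] Suppose that $\rho\le\rho_0$ and $[u-q'\cdot x]_{\Lip(B_{2\rho})}\le\eps'$, where $\eps'\ge\eps/4$ and $|q'|+\eps'\ge(|q|+\eps)/2$. Then $u_\rho\in\cS(q',\eps')$.
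\end{enumerate}
\end{lemma}

\begin{proof}
For $x,y,z\in B_1$, the increments $u(x)-u(x+z)$ and $u(y)-u(y+z)$ are bounded by $(|q|+\eps)|z|$ and differ by at most $2\eps|x-y|$. We apply \eqref{eq:J} and integrate over $t\le|z|<1$ to get (a). By (a) and \eqref{eq:scaling},
\[
[T_1u_\rho]_{\Lip(B_1)}\le(C_0\rho^\sigma+C_1)(|q|+\eps)^{p-2}\eps\le2C_1\cdot2^p(|q'|+\eps')^{p-2}\eps',
\]
which proves (b).
\end{proof}

We enlarge $\Lambda$ so that $\Lambda\ge C_0+C_1$. By part (a), every $u\in\cS(0,1)$ then satisfies \eqref{eq:tail} as well.

\section{First stage: from small oscillation to a small Lipschitz constant}

In this section we prove the following lemma. The solution is only assumed to be continuous.

\begin{lemma}\label{l:flat}
There is a universal $\eta_0>0$ with the following property. Let $u$ be a solution in $B_2$ that satisfies \eqref{eq:tail}, and let $|q|\le1$. If $\osc_{B_1}(u-q\cdot x)\le\eta_0$, then $[u-q\cdot x]_{\Lip(B_{1/2})}\le1/4$.
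\end{lemma}

\subsection{Setting up the doubling of variables}

Fix the exponents
\[
\gamma:=\min\Big\{1-\frac\sigma2,\frac\sigma8\Big\},\qquad\beta:=\frac{\gamma}{2(d+p-1)},\qquad m:=\frac{4(sp+1)}{\sigma}\ge4 .
\]
For $x\in B_1$ and $y\in\overline{B_1}$, let
\[
\Psi(x,y):=q\cdot(x-y)+\lambda(x)\,\omega(|x-y|),\qquad\omega(r):=r-\frac{r^{1+\beta}}4,\qquad\lambda(x):=\frac14\left(\frac{3/4}{1-|x|^2}\right)^m .
\]
On $(0,2]$ we have $r/2\le\omega\le r$, $0\le\omega'\le1$ and $|\omega''|\le1/r$. Since $\lambda\le1/4$ in $B_{1/2}$, it is enough to prove that $u(x)-u(y)\le\Psi(x,y)$.

Suppose that $u(x)-u(y)-\Psi(x,y)$ has a positive supremum. Wherever it is positive, $\lambda(x)|x-y|\le2\eta_0$. Along a maximizing sequence, $|x-y|$ stays away from zero by the uniform continuity of $u$ in $\overline{B_1}$, and hence $\lambda(x)$ stays bounded. Thus the supremum is attained at some pair $(\bx,\by)$. We write
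\[
a:=\bx-\by,\qquad h:=|a|>0,\qquad\ell:=\lambda(\bx)\ge c,\qquad t:=h^{3/2},\qquad\rho:=h^{1/m}.
\]
The inequality $\ell h\le2\eta_0$ gives $h\le C\eta_0(1-|\bx|)^m$. If $\eta_0$ is small, then $h$ is as small as we wish, and
\[
2t<h<\rho/2,\qquad\rho\le(1-|\bx|)/4 .
\]
In particular, $B_\rho(\bx)$ and $B_\rho(\by)$ lie in $B_1$, and $|D^k\lambda|\le C\ell\rho^{-k}$ in $B_\rho(\bx)$ for $k=0,1,2$.

For $z\in B_\rho$, define
\begin{align*}
X(z)&:=u(\bx)-u(\bx+z),& X_0(z)&:=\Psi(\bx,\by)-\Psi(\bx+z,\by),\\
Y(z)&:=u(\by)-u(\by+z),& Y_0(z)&:=\Psi(\bx,\by+z)-\Psi(\bx,\by).
\end{align*}
The functions $X_0$ and $Y_0$ vanish at the origin and are $C\ell$-Lipschitz in $B_\rho$. In $B_t$ they are smooth, with second derivatives bounded by $C\ell/h$. Comparing $(\bx,\by)$ with $(\bx+z,\by)$, $(\bx,\by+z)$ and $(\bx+z,\by+z)$, we obtain
\begin{equation}\label{eq:three}
X\ge X_0,\qquad Y\le Y_0,\qquad X(z)-Y(z)\ge(\lambda(\bx)-\lambda(\bx+z))\,\omega(h)\ge-C\ell h|z|/\rho .
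\end{equation}

\subsection{Conclusion of the proof of Lemma \ref{l:flat}}

Let $D:=J(X)-J(Y)$, with positive and negative parts $D_+,D_-\ge0$. By the definition of $T_t$,
\begin{equation}\label{eq:split}
\int_{t\le|z|<\rho}D_+\dd\nu=\underbrace{T_tu(\bx)-T_tu(\by)}_{I_1}+\underbrace{\int_{t\le|z|<\rho}D_-\dd\nu}_{I_2}+\underbrace{T_\rho u(\by)-T_\rho u(\bx)}_{I_3}.
\end{equation}

By \eqref{eq:three}, the function $u(\bx)-X_0(\cdot-\bx)$ touches $u$ from above at $\bx$, and $u(\by)-Y_0(\cdot-\by)$ touches $u$ from below at $\by$. Lemma \ref{l:contact} gives
\[
I_1\le C\ell^{p-1}h^{-1}t^{2-\sigma}=C\ell^{p-1}h^{2-3\sigma/2}.
\]

Where $D<0$, we have $X_0\le X<Y\le Y_0$. Thus $|X|,|Y|\le C\ell|z|$ at these points, even though $u$ is not yet known to be Lipschitz. From \eqref{eq:J}, \eqref{eq:three} and $r^{-\sigma}\le(tr)^{-\sigma/2}$ for $r\ge t$, we get
\[
I_2\le C\ell^{p-1}\frac h\rho\int_t^\rho r^{-\sigma}\dd r\le C\ell^{p-1}h\,(t\rho)^{-\sigma/2}\le C\ell^{p-1}h^{1-7\sigma/8}.
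\]

Since the maximum is positive, $u(\by)-u(\bx)\le|q\cdot a|\le h$. Hence \eqref{eq:tail} gives
\[
I_3\le2\Lambda\rho^{-sp-1}h=2\Lambda h^{1-\sigma/4}.
\]
Recalling that $\ell\ge c$, the right-hand side of \eqref{eq:split} is at most $C\ell^{p-1}h^{1-\sigma+\gamma}$.

For the left-hand side, we look at the jump $z=-a$, which takes $\bx$ to $\by$. There,
\[
X_0(-a)-Y_0(-a)=\ell\,\big(2\omega(h)-\omega(2h)\big)=\tfrac12(2^\beta-1)\,\ell h^{1+\beta}.
\]
Since $X_0-Y_0$ is $C\ell$-Lipschitz, we have $X-Y\ge X_0-Y_0\ge c\ell h^{1+\beta}$ in a ball of radius $ch^{1+\beta}$ around $-a$. This ball lies in $\{h/2<|z|<2h\}$. By \eqref{eq:J}, the left-hand side of \eqref{eq:split} is at least
\[
c\,(\ell h^{1+\beta})^{p-1}\,h^{(1+\beta)d}\,h^{-d-sp}=c\,\ell^{p-1}h^{1-\sigma+\gamma/2}.
\]
We arrive at $c\le Ch^{\gamma/2}$, which is false if $\eta_0$ is small. \qed

\section{Second stage: shrinking the range of the gradient}

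The main result of this section is the following alternative. The vector $b$ allows us to move the center of the ball that contains the values of $\nabla u$.

\begin{lemma}\label{l:shrink}
For every $\eta\in(0,1/16]$ there are $r,\delta\in(0,1/8)$, depending only on $\eta$, $d$, $s$ and $p$, with the following property. Let $(q,\eps)$ be admissible, $u\in\cS(q,\eps)$ and $w:=(u-q\cdot x)/\eps$. Then, for every $b\in\overline{B_1}$, at least one of the following holds.
\begin{enumerate}
\item[(i)] $[w-\delta\, b\cdot x]_{\Lip(B_{\sqrt\delta/4})}\le1-\delta/4$.
\item[(ii)] There is a unit vector $e$ such that $e\cdot b<1/2$ and $w(re)-w(-re)\ge2(1-2\eta)r$.
\end{enumerate}
\end{lemma}

\subsection{Setting up the doubling of variables}

We assume that (i) fails and we prove (ii). The parameter $\delta$ is chosen last, and it is taken as small as needed throughout the section. Dividing $u$ by a constant, we may assume that $|q|+\eps=1$. Then both $u$ and $w$ are $1$-Lipschitz in $B_2$, and
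\begin{equation}\label{eq:cases}
\text{either}\quad q=0,\ \eps=1,\ u=w,\qquad\text{or}\quad|q|-\eps\ge3/5 .
\end{equation}
In this section we use the test function
\[
\Psi(x,y):=(q+\delta\eps b)\cdot(x-y)+\eps\,\lambda(x,y)\,|x-y|,\qquad\lambda(x,y):=1-\frac\delta2+|x|^2+|y|^2 .
\]
For $x,y\in B_{\sqrt\delta/4}$ we have $\lambda\le1-\delta/4$. Since (i) fails, $u(x)-u(y)-\Psi(x,y)$ is positive somewhere in $B_2\times B_2$. Wherever it is positive,
\begin{equation}\label{eq:positive}
1\ge\frac{w(x)-w(y)}{|x-y|}>1-\frac\delta2+\delta\,b\cdot\frac{x-y}{|x-y|}+|x|^2+|y|^2 .
\end{equation}
This forces $|x|,|y|\le2\sqrt\delta$, so the maximum over $B_2\times B_2$ is attained at some pair $(\bx,\by)$. We write $a:=\bx-\by$, $h:=|a|$ and $e:=a/h$, and we define
\[
X(z):=u(\bx)-u(\bx+z),\qquad Y(z):=u(\by)-u(\by+z),\qquad v(z):=\frac{w(\bx+z)-w(\by+z)}h .
\]
Note that $|v|\le1$ in $B_1$ and $X-Y=\eps h\,(v(0)-v)$. From \eqref{eq:positive} we read
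\begin{equation}\label{eq:facts}
|\bx|,|\by|\le2\sqrt\delta,\qquad0<h\le4\sqrt\delta,\qquad e\cdot b<1/2,\qquad v(0)\ge1-2\delta .
\end{equation}

\subsection{Coupling the jumps by a similarity}

The next lemma shows that $v$ is close to $1$ for most small jumps, apart from those for which the equation degenerates.

\begin{lemma}\label{l:coupling}
For $\theta\in(0,1)$, let
\[
G_\theta:=\big\{z\in B_1:\ v(z)\le1-\theta\ \text{ and }\ |X(z)|+|Y(z)|\ge\theta|z|\big\}.
\]
If $\delta$ is small, depending only on $\theta$, $d$, $s$ and $p$, then
\[
\int_{G_\theta}|z|^{-d-\sigma}\dd z\le C\theta^{1-p}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the similarity.} With $\lambda$ evaluated at $(\bx,\by)$, let
\[
\xi_1:=\nabla_x\Psi(\bx,\by)=q+\eps(\delta b+\lambda e+2h\bx),\qquad\xi_2:=-\nabla_y\Psi(\bx,\by)=q+\eps(\delta b+\lambda e-2h\by).
\]
By \eqref{eq:cases} and \eqref{eq:facts}, we have $|\xi_2|\ge|q+\eps e|-C\delta\ge1/2$ and $|\xi_1-\xi_2|\le C\sqrt\delta\,\eps h$. Let $\mu:=|\xi_1|/|\xi_2|$. There is a matrix $R$, equal to $\mu$ times an orthogonal matrix, such that
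\begin{equation}\label{eq:R}
R^T\xi_2=\xi_1,\qquad|\mu-1|\le\|R-I\|=\frac{|\xi_1-\xi_2|}{|\xi_2|}\le C\sqrt\delta\,\eps h\le\frac h2 .
\end{equation}
If $d=1$, take $R=\xi_1/\xi_2$. If $d\ge2$, identify with $\mathbb C$ a two-dimensional subspace that contains $\xi_1$ and $\xi_2$. Let $R^T$ be the multiplication by $\xi_1/\xi_2$ on this subspace, and by $\mu$ on its orthogonal complement.

Consider $F(z):=\Psi(\bx+z,\by+Rz)$ for $z\in B_1$. By the choice of $R$, we have $\nabla F(0)=\xi_1-R^T\xi_2=0$. Up to an affine function, $F$ equals $\eps\lambda(\bx+z,\by+Rz)N(z)$, where $N(z):=|a+(I-R)z|$. Since $\|R-I\|\le h/2$, we have $h/2\le N\le2h$ and $|\nabla N|+|D^2N|\le Ch$ in $B_1$. Therefore $|D^2F|\le C\eps h$. Comparing $(\bx,\by)$ with $(\bx+z,\by+Rz)$, we get
\[
X(z)-Y(Rz)\ge F(0)-F(z)\ge-C\eps h|z|^2 .
\]
Let $D(z):=J(X(z))-J(Y(Rz))$. Since $u$ is $1$-Lipschitz, \eqref{eq:J} gives $D(z)\ge-C\eps h|z|^p$. Hence
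\begin{equation}\label{eq:negative}
\int_{B_1}D_-\dd\nu\le C\eps h .
\end{equation}

\emph{Step 2: the equation.} Changing variables by $R$ in the second term of $D$, we find
\[
\int_{t\le|z|<1}D\dd\nu=\big(T_tu(\bx)-T_1u(\bx)\big)-\mu^{sp}\big(T_{\mu t}u(\by)-T_\mu u(\by)\big).
\]
Up to additive constants, $\Psi(\cdot,\by)$ touches $u$ from above at $\bx$ and $-\Psi(\bx,\cdot)$ touches $u$ from below at $\by$. They are smooth near these points because $\bx\ne\by$. By Lemma \ref{l:contact}, $\limsup_{t\to0}T_tu(\bx)\le0\le\liminf_{t\to0}T_tu(\by)$. Letting $t\to0$ and using \eqref{eq:negative}, we obtain
\begin{equation}\label{eq:plus}
\int_{B_1}D_+\dd\nu\le C\eps h+\mu^{sp}T_\mu u(\by)-T_1u(\bx).
\end{equation}

We claim that $|T_1u|\le C$ in $B_1$. Indeed, since $u$ is $1$-Lipschitz, $u(x)-2|x|^2$ attains its maximum over $B_2$ at a point of $\overline{B_{1/2}}$. At that point $T_1u\le C$, by Lemma \ref{l:contact} with $t=1$. In the same way, $T_1u\ge-C$ at some point of $\overline{B_{1/2}}$. The claim follows because $[T_1u]_{\Lip(B_1)}\le C_0\eps\le C_0$.

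We also have $|T_\mu u(\by)-T_1u(\by)|\le C|\mu-1|$, since this is the integral of a bounded function over the annulus between the radii $1$ and $\mu$. Together with \eqref{eq:R}, these bounds give
\[
\mu^{sp}T_\mu u(\by)-T_1u(\bx)\le C|\mu-1|+T_1u(\by)-T_1u(\bx)\le C\eps h .
\]
Thus \eqref{eq:plus} becomes $\int_{B_1}D_+\dd\nu\le C\eps h$.

\emph{Step 3: the set $G_\theta$.} By \eqref{eq:R}, $|Y(Rz)-Y(z)|\le C\sqrt\delta\,\eps h|z|$. For $z\in G_\theta$ and $\delta$ small, it follows that
\[
X(z)-Y(Rz)\ge\eps h\big(v(0)-v(z)-C\sqrt\delta\big)\ge\frac{\theta\eps h}2,\qquad|X(z)|+|Y(Rz)|\ge\frac{\theta|z|}2 .
\]
By \eqref{eq:J}, $D(z)\ge c\,\theta^{p-1}\eps h|z|^{p-2}$ in $G_\theta$. We integrate against $\nu$ and use Step 2.
\end{proof}

\subsection{Propagating the slope along a line}

We now show that the slope of $w$ between $\by$ and $\bx$ persists along the line through these points, up to a distance that does not depend on $h$.

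\begin{lemma}\label{l:line}
If $r$ and $\delta$ are small, depending only on $\eta$, $d$, $s$ and $p$, then
\begin{equation}\label{eq:line}
w(\bx+na)-w(\by-na)\ge(1-\eta)(2n+1)h\qquad\text{for all integers }0\le n\le r/h .
\end{equation}
\end{lemma}

\begin{proof}
Consider the telescoping sums
\[
V_n(z):=\sum_{|j|\le n}v(z+ja)=\frac{w(\bx+z+na)-w(\by+z-na)}h .
\]
Each $V_n$ is $2/h$-Lipschitz, and \eqref{eq:line} says that $V_n(0)\ge(1-\eta)(2n+1)$. This holds for $n=0$ by \eqref{eq:facts}. Suppose that it fails for the first time at some $n$ with $1\le n\le r/h$. We will show that $G_\theta$ is too large, for a suitable $\theta$.

Let $k:=\lfloor n/2\rfloor$ and $\mathcal I:=\{j\in\mathbb Z:k<|j|\le n\}$, so that $\#\mathcal I=2(n-k)\ge n$. Since $n$ is the first failure, $V_n(0)-V_k(0)<(1-\eta)\#\mathcal I$. For $|z|<\tau:=\eta nh/8$, we deduce that
\[
\sum_{j\in\mathcal I}v(z+ja)=V_n(z)-V_k(z)<(1-\eta)\#\mathcal I+\frac{4\tau}h\le\Big(1-\frac\eta2\Big)\#\mathcal I .
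\]
Averaging in $z$, we find $j\in\mathcal I$ such that the mean of $v$ over the ball $\cB:=B_\tau(ja)\subset B_{2nh}$ is less than $1-\eta/2$. Since $0\le1-v\le2$, this implies
\begin{equation}\label{eq:measure1}
|\{z\in\cB:v(z)\le1-\eta/4\}|\ge\frac\eta8|\cB| .
\end{equation}

Let $\theta:=c_0\eta^2$, where $c_0\in(0,1)$ is a small universal constant. In particular $\theta\le\eta/4$. We claim that
\begin{equation}\label{eq:measure2}
|\{z\in\cB:|X(z)|+|Y(z)|<\theta|z|\}|\le\frac\eta{16}|\cB| .
\end{equation}
We treat the two cases in \eqref{eq:cases} separately.

If $|q|-\eps\ge3/5$, then $u$ increases at rate at least $3/5$ in the direction of $q$. The set in \eqref{eq:measure2} is contained in $\{z\in\cB:|X(z)|<2\theta nh\}$, which meets each line parallel to $q$ in an interval of length at most $7\theta nh$. Its measure is at most $C\theta nh\,\tau^{d-1}\le Cc_0\eta|\cB|$, and \eqref{eq:measure2} follows if $c_0$ is small.

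If $u=w$, the set in \eqref{eq:measure2} is empty. Indeed, suppose first that $j>0$. Using \eqref{eq:line} for $j-1<n$, and $v\le1$, we get
\[
-Y(ja)=h\sum_{i=0}^{j-1}v(ia)\ge h\big(V_{j-1}(0)-(j-1)\big)\ge(1-2\eta)jh\ge\tfrac78\,jh .
\]
If $j<0$, the same computation gives $X(ja)=h\sum_{i=j+1}^0v(ia)\ge\frac78|j|h$. Since $X$ and $Y$ are $1$-Lipschitz and $\tau\le|j|h/64$, we have $|X(z)|+|Y(z)|\ge|z|/2$ in $\cB$. This proves the claim.

From \eqref{eq:measure1} and \eqref{eq:measure2} we get $|G_\theta\cap\cB|\ge\eta|\cB|/16$. Lemma \ref{l:coupling} then yields
\[
C\theta^{1-p}\ge\int_{G_\theta\cap\cB}|z|^{-d-\sigma}\dd z\ge c\,\eta^{d+1}(nh)^{-\sigma}\ge c\,\eta^{d+1}r^{-\sigma}.
\]
Since $\theta=c_0\eta^2$, this is false if $r$ is small depending on $\eta$.
\end{proof}

\subsection{Conclusion of the proof of Lemma \ref{l:shrink}}

Fix $r$ as in Lemma \ref{l:line} and take $n=\lfloor r/h\rfloor$. By \eqref{eq:facts}, the points $\bx+na$ and $\by-na$ are within distance $6\sqrt\delta$ of $re$ and $-re$ respectively. Also $(2n+1)h\ge2r-4\sqrt\delta$. Hence \eqref{eq:line} gives
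\[
w(re)-w(-re)\ge2(1-\eta)r-16\sqrt\delta\ge2(1-2\eta)r ,
\]
provided that $8\sqrt\delta\le\eta r$. Since $e\cdot b<1/2$ by \eqref{eq:facts}, alternative (ii) holds. \qed

\section{Third stage: the iteration}

Lemmas \ref{l:flat} and \ref{l:shrink} combine into a single step that can be repeated indefinitely.

\begin{lemma}\label{l:step}
There are universal constants $\rho,\delta\in(0,1/8)$ with the following property. If $(q,\eps)$ is admissible and $u\in\cS(q,\eps)$, then $u_\rho\in\cS(q',\eps')$ for some admissible pair $(q',\eps')$ with $\eps'\le(1-\delta/4)\eps$.
\end{lemma}

\begin{proof}
Fix $\eta\le1/16$ such that $\sqrt\eta\le\min\{\rho_0,\eta_0/5\}$, and let $r$ and $\delta$ be given by Lemma \ref{l:shrink}. Set $\rho_1:=\sqrt\eta\,r$ and $\rho:=\min\{\sqrt\delta/8,\rho_1/4\}$. Let $w:=(u-q\cdot x)/\eps$. We call a unit vector $e$ \emph{steep} if $w(re)-w(-re)\ge2(1-2\eta)r$. In each of the following three cases, we find an admissible pair $(q',\eps')$ such that
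\begin{equation}\label{eq:goal}
[u-q'\cdot x]_{\Lip(B_{2\rho})}\le\eps' .
\end{equation}

\emph{Case 1: there is no steep vector.} We apply Lemma \ref{l:shrink} with $b=0$. Alternative (i) must hold, and we take $q'=q$ and $\eps'=(1-\delta/4)\eps$.

\emph{Case 2: there is a steep vector $b$, and $q\ne0$.} If $e$ is any steep vector, then
\[
4(1-2\eta)r\le\big(w(re)-w(-rb)\big)+\big(w(rb)-w(-re)\big)\le2r|e+b| .
\]
Thus $|e+b|\ge7/4>\sqrt3$, which means that $e\cdot b>1/2$. Therefore, alternative (i) of Lemma \ref{l:shrink} holds for this $b$. We take $q'=q+\delta\eps b$ and $\eps'=(1-\delta/4)\eps$. The pair is admissible because $|q'|\ge(4-\delta)\eps=4\eps'$.

\emph{Case 3: there is a steep vector $e$, and $q=0$.} For $x\in B_2$ we have
\[
w(re)-|x-re|\le w(x)\le w(-re)+|x+re|,\qquad|x\pm re|\le r\pm e\cdot x+\frac{|x|^2}{2r}.
\]
Since $e$ is steep, it follows that
\[
\left|w(x)-e\cdot x-\frac{w(re)+w(-re)}2\right|\le2\eta r+\frac{|x|^2}{2r}.
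\]
Hence $\osc_{B_1}(w_{\rho_1}-e\cdot x)\le5\sqrt\eta\le\eta_0$. Here $w=u/\eps\in\cS(0,1)$, so $w_{\rho_1}\in\cS(0,1)$ by Lemma \ref{l:scaling}(b). In particular, $w_{\rho_1}$ satisfies \eqref{eq:tail}, and Lemma \ref{l:flat} gives $[w-e\cdot x]_{\Lip(B_{\rho_1/2})}\le1/4$. We take $q'=\eps e$ and $\eps'=\eps/4$.

In all cases, $\eps/4\le\eps'\le(1-\delta/4)\eps$ and $|q'|+\eps'\ge(|q|+\eps)/2$. Since $\rho\le\rho_0$, the result follows from \eqref{eq:goal} and Lemma \ref{l:scaling}(b).
\end{proof}

\section{Proof of the main theorem}

It remains to normalize the solution and iterate Lemma \ref{l:step} around each point.

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:weak}, we may assume that $u$ is a viscosity solution. The quantity
\[
M:=\|u\|_{L^\infty(B_{3/2})}+\Tail_{p-1,sp}(u;3/2)
\]
is finite and at most $C\big(\|u\|_{L^\infty(B_2)}+\Tail_{p-1,sp}(u;2)\big)$. We may assume that $M>0$. Fix $x_0\in\overline{B_1}$ and let
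\[
U(x):=\frac{u(x_0+x/8)}{KM}.
\]
This is a solution in $B_4$. Note that $|y-x_0|\ge|y|/3$ for $|y|\ge3/2$. Thus, for a large universal constant $K$, we have $|U|\le\min\{1,\eta_0/2\}$ in $B_3$ and $\Tail_{p-1,sp}(U;3)\le1$.

By Lemma \ref{l:tail}, $U$ satisfies \eqref{eq:tail}. Lemma \ref{l:flat} with $q=0$ gives $[U]_{\Lip(B_{1/2})}\le1/4$. Inserting this in \eqref{eq:tail}, we get $[T_{1/4}U]_{\Lip(B_{1/2})}\le C$. By \eqref{eq:scaling}, the function $W(x):=4U(x/4)$ belongs to $\cS(0,\eps_0)$ for a universal $\eps_0$.

Let $\rho$ and $\delta$ be as in Lemma \ref{l:step}, and define $\alpha\in(0,1)$ by $\rho^\alpha=1-\delta/4$. Applying that lemma repeatedly, we obtain admissible pairs $(q_k,\eps_k)$ with $W_{\rho^k}\in\cS(q_k,\eps_k)$ and $\eps_k\le\eps_0\rho^{k\alpha}$. In particular,
\[
|\nabla W-q_k|\le\eps_0\rho^{k\alpha}\qquad\text{a.e. in }B_{2\rho^k},\quad k=0,1,2,\dots,
\]
with $q_0=0$. In terms of $u$, this says that $u$ is $CM$-Lipschitz in $B_{1/16}(x_0)$, and that the essential oscillation of $\nabla u$ in $B_t(x_0)$ is at most $CMt^\alpha$ for every $t\le1/16$. The constants do not depend on $x_0\in\overline{B_1}$. Therefore $\nabla u$ has a H\"older continuous representative in $B_1$, and $\|u\|_{C^{1,\alpha}(B_1)}\le CM$.
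\end{proof}

\end{document}
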